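\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\kk}{\langle k\rangle}

\begin{document}
\begin{frontmatter}

\title{How many dimensions does a recurrence network need to be a small world?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A recurrence network links the delay vectors of a time series that lie within a distance $\epsilon$ of each other. It has been conjectured, on numerical grounds, that every such network passes through a small-world phase as $\epsilon$ grows. We show that the deciding parameter is the embedding dimension $M$. For any $N$ points and any threshold, the characteristic path length is at least $\frac14[N/(\kk+1)]^{1/M}-1$, where $\kk$ is the mean degree. This disproves the conjecture for every fixed $M$, and shows that a small world requires $M\ge(1-o(1))\ln N/\ln\ln N$. Our main result is that this dimension also suffices. Take any Lipschitz signal that is a uniform deviate and satisfies an exponential mixing condition. With $M=(1+o(1))\ln N/\ln\ln N$ and a suitable time step and delay, its Euclidean recurrence network has, with probability tending to one, bounded mean degree, clustering coefficient at least $3/4-\delta$ for any prescribed $\delta>0$, and path length $O(\ln N)$. We prove the mixing condition for all exponentially mixing hyperbolic attractors.
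\end{abstract}

\end{frontmatter}

\section{Introduction}

Sparse random graphs \cite{er} have short paths and few triangles, while lattices can have many triangles but have long paths. Watts and Strogatz \cite{ws} found that a few random shortcuts in a ring lattice combine the two features, and the shortcuts may equally be added without removing any link \cite{nw}. We say that a sequence of networks with $N\to\infty$ nodes is a \emph{small world} (SW) if the mean degree stays bounded, the clustering coefficient (CC) stays away from zero, and the characteristic path length (CPL) is $O(\ln N)$. The first requirement matters, since a dense network can have short paths for trivial reasons.

One route by which these notions entered nonlinear time series analysis is the recurrence network (RN) \cite{marwan,donner,zou}. From a series $x_1,x_2,\dots$ one forms the delay vectors
\begin{equation}
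X_i=(x_i,x_{i+\tau},\dots,x_{i+(M-1)\tau}),\qquad 1\le i\le N,
\end{equation}
with embedding dimension $M$ and delay $\tau$. Two distinct nodes $i,j$ are linked when $|X_i-X_j|\le\epsilon$.

The literature gives two answers to the question of whether an RN can be a SW. Marwan et al.\ \cite{marwan} pointed out that it usually is not, because no link joins distant parts of phase space. The continuum theory of Donges et al.\ \cite{donges} accordingly gives a CPL proportional to $1/\epsilon$. Jacob, Harikrishnan, Misra and Ambika \cite{jacob} found no SW near the percolation threshold either. However, for $M=3$ and $0.25\le\epsilon\le0.5$ in the unit cube, they reported a high CC and a CPL growing like $\ln N$ at fixed mean degree. They conjectured that all RNs have such an intermediate phase. The closest rigorous work concerns geometric graphs on independent points. It treats distances in fixed dimension \cite{diaz,dubin} and local statistics in growing dimension \cite{bonnet}. It does not cover delay vectors, which are strongly dependent.

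In this Letter we show that neither answer holds in general, and we find the least dimension in which an RN can be a SW. It is
\begin{equation}
M=(1+o(1))\,\frac{\ln N}{\ln\ln N}.\label{crit}
\end{equation}
Below this dimension, no time series and no threshold will do (Theorem~\ref{low}). This part is a quantitative form of the remark in \cite{marwan}, and rests on volume counting of a familiar kind \cite{alon,kl}. The main result (Theorem~\ref{main}) is that a whole class of signals attains (\ref{crit}), with the Euclidean distance and the uniform deviate used in \cite{jacob}. The class includes observables of low-dimensional chaotic flows. Consecutive samples supply the lattice of the Watts--Strogatz picture, and recurrences supply the shortcuts. Two ideas in the proof have clear precedents. Penrose \cite{penrose} compared high-dimensional geometric graphs with branching random walks, and Bollt and Meiss \cite{bollt} used recurrences to shorten routes along chaotic orbits.

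\section{Analytical Results}

Let $k_i$ be the degree of node $i$, let $\kk$ be the mean degree, and let $l_{ij}$ be the number of links in a shortest path from $i$ to $j$. The CPL is $L=\sum_{i\ne j}l_{ij}/N(N-1)$. The CC is the average over $i$ of the fraction $c_i$ of pairs of neighbours of $i$ that are linked.

\paragraph{A bound valid for every threshold}

\begin{theorem}\label{low}
For any $N\ge2$ points of $\mathbb R^M$, any norm and any $\epsilon>0$, a connected RN satisfies
\begin{equation}
L\ \ge\ \frac{M}{2M+2}\left(\frac{N}{\kk+1}\right)^{1/M}-1 .\label{lower}
\end{equation}
\end{theorem}

\begin{proof}
Let $v$ be the volume of a ball of radius $\epsilon/2$, and let $f(z)$ count the points within $\epsilon/2$ of $z$. Two such balls meet only if their centres are linked or have the same index. Hence $\int f^2\le vN(\kk+1)$.

For $R\ge0$, let $P_R$ count the ordered pairs, including $i=j$, with $l_{ij}\le R$. Such a pair has $|X_i-X_j|\le R\epsilon$. Using $2f(z)f(z')\le f(z)^2+f(z')^2$, we get
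\[
P_Rv^2\le\iint_{|z-z'|\le(R+1)\epsilon}f(z)f(z')\,dz\,dz'\le(2R+2)^Mv\int f^2 .
\]
Put $x_0=[N/(\kk+1)]^{1/M}$. A uniformly random pair therefore satisfies $\Prob(2l_{ij}+2\le x)\le(x/x_0)^M$ for all $x\ge0$. Integrating the complementary probability over $[0,x_0]$ gives $2L+2\ge x_0M/(M+1)$.
\end{proof}

For fixed $M$ and bounded $\kk$, the CPL thus grows at least like $N^{1/M}$, which disproves the conjecture of \cite{jacob}. The numerical evidence there used $M=3$ and $\kk=800$. For these values $x_0<2.4$ up to $N=10^4$, and over so short a range a cube root is hard to distinguish from a logarithm.

More generally, (\ref{lower}) gives
\begin{equation}
M\ \ge\ \frac{\ln[N/(\kk+1)]}{\ln(4L+4)} .\label{need}
\end{equation}
So $L=O(\ln N)$ forces $M\ge(1-o(1))\ln N/\ln\ln N$, even if $\kk$ is allowed to grow as $N^{o(1)}$. For a disconnected RN, the same conclusion holds for any component containing a fixed fraction of the nodes.

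\paragraph{The small-world theorem}

From now on the norm is Euclidean. A measured signal is converted to a uniform deviate $u(t)$ by applying its own distribution function to it. We call a stationary process $u(t)$, $t\in\mathbb R$, \emph{admissible} if there are constants $\Lambda,C_0,\gamma>0$ for which the following hold.
\begin{itemize}
\item[(A1)] $u(t)$ is uniform on $[0,1]$.
\item[(A2)] $|u(t)-u(s)|\le\Lambda|t-s|$.
\item[(A3)] Let $I,J$ be finite sets of times with $\min J-\max I\ge T\ge0$, and let $u'$ be an independent copy of $u$. Every function $f$ that is $1$-Lipschitz in the maximum norm satisfies
\[
|\E f(u_I,u_J)-\E f(u_I,u'_J)|\le C_0e^{-\gamma T}.
\]
\end{itemize}
Condition (A3) is a mixing condition of Kantorovich type, in the spirit of \cite{dp}. Proposition~\ref{hyp} below verifies it for deterministic flows.

The function $\psi(t)=\E|u(t)-u(0)|$ is subadditive, and it tends to $1/3$ by (A1) and (A3). Choose $t_0$ with $\psi\ge1/4$ on $[t_0,\infty)$. Then $\psi(t)\ge1/(4\lceil t_0/t\rceil)$ for all $t>0$. Since $|u(t)-u(0)|\le\min(\Lambda t,1)$, there is a $c>0$ such that
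\begin{equation}
\Prob\big(|u(t)-u(0)|\ge c\min(t,1)\big)\ge c\qquad(t>0).\label{move}
\end{equation}
By (A2) and stationarity, $u$ is almost surely differentiable at $0$. Hence the limit $\sigma^2=\lim_{t\to0}t^{-2}\E(u(t)-u(0))^2$ exists, and it is positive by (\ref{move}).

Fix an integer $m\ge\max(2,\Lambda/\sigma)$ and put $k_0=2^{28}$. Let $\epsilon_N$ be the radius of a ball of volume $k_0/N$ in $\mathbb R^M$, where
\begin{equation}
M=\min\{j:j^j\ge N\},\qquad \tau=\lceil\ln^2N\rceil,\qquad
\Delta t=\frac{\epsilon_N}{(m+\frac12)\sigma\sqrt M}.\label{par}
\end{equation}
This $M$ satisfies (\ref{crit}), and $N^{1/M}\sim M$. Stirling's formula gives $\epsilon_N\sim(2\pi eM)^{-1/2}$, so the time step $\Delta t$ is of order $1/M$.

\begin{theorem}\label{main}
Let $u$ be admissible, and let $x_i$ be any series with $|x_i-u(i\Delta t)|\le M^{-3}$. There is a constant $C$, depending only on the law of $u$ and on $m$, such that with probability tending to one the RN with parameters (\ref{par}) has the following properties.
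\begin{itemize}
\item[(i)] At $\epsilon=\epsilon_N$, we have $\kk\le2m+3k_0$.
\item[(ii)] For every $\epsilon\ge\epsilon_N$, we have $\mathrm{CC}\ge(1-o(1))\,3m(m-1)/\kk^2$.
\item[(iii)] For every $\epsilon\ge\epsilon_N$, the RN is connected and $L\le C\ln N$.
\end{itemize}
\end{theorem}

The RN at $\epsilon_N$ is therefore a SW, and its CC exceeds $3/4-\delta$ if $m$ is a large enough constant. Parts (ii) and (iii) also cover the procedure of \cite{jacob}, in which $\epsilon$ is tuned to keep $\kk$ at a prescribed value, for any value above $2m+3k_0$.

The tolerance $M^{-3}$ allows the uniform deviate to be computed from the ranks of the data. To see this, approximate the indicators of intervals $[0,x]$ from above and below by $O(M^4)$ ramp functions of slope $M^4$. By (A3), their empirical means have variance $O(M^5/N)$. Chebyshev's inequality then bounds the error of the empirical distribution function by $M^{-3}$, with probability tending to one.

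We now prove Theorem~\ref{main}. We first show that every node is, on average, a short walk in time away from a node whose neighbourhood grows exponentially to size $N^{2/5}$. We then show that short stretches of the trajectory join these neighbourhoods to one another. Throughout, $N$ is large and $\epsilon=\epsilon_N$. Positive constants $c,C$ may depend on $u$ and $m$ and may change from line to line. We write \emph{whp} for ``with probability tending to one'', and call an error \emph{negligible} if it is $O(N^{-A})$ for every $A$. Note that $e^{-cM}$ is smaller than every power of $1/\ln N$, while $e^{CM}=N^{o(1)}$.

\paragraph{Approximate independence}

Cut $[0,1]$ into $M^3$ equal intervals. Let $z_i$ be a uniform point of the interval containing $u(i\Delta t)$, chosen independently for each $i$ given $u$. The sequence $z_i$ is stationary with uniform marginals. Its delay vectors $Y_i$ lie in $Q=[0,1]^M$ and satisfy $|X_i-Y_i|\le2M^{-5/2}=o(\epsilon/M)$. With $r=(1-1/M)\epsilon$ and $R=(1+1/M)\epsilon$, it follows that
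\begin{equation}
|Y_i-Y_j|\le r\ \Longrightarrow\ i,j\text{ are linked}\ \Longrightarrow\ |Y_i-Y_j|\le R .\label{link}
\end{equation}

\begin{lemma}\label{dec}
Let $I_1,\dots,I_q$ be sets of sample indices with $S$ elements in total, each set beginning at least $G$ steps after the previous one ends. The law of $(z_{I_1},\dots,z_{I_q})$ is within $CqSM^3e^{-\gamma G\Delta t/2}$, in total variation, of the product of the $q$ marginal laws.
\end{lemma}

\begin{proof}
Let $q=2$ and $\delta=C_0e^{-\gamma G\Delta t}$. By (A3) and Kantorovich duality, the values of $u$ can be coupled to a sample of the product law with expected maximum error at most $\delta$. All $S$ values fall in the same intervals in the two samples, unless the error exceeds $\sqrt\delta$ or one of the values is within $\sqrt\delta$ of a grid point. This exception has probability at most $(1+2SM^3)\sqrt\delta$. The general case follows by induction.
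\end{proof}

We use two time scales,
\[
W=M\tau,\qquad D=\Big\lceil\frac{80\ln M}{\gamma\,\Delta t}\Big\rceil .
\]
Here $D$ is of order $\ln N$, so $D=o(\tau)$. The lemma has three consequences.
\begin{itemize}
\item[(F1)] Groups of samples separated by gaps of at least $\tau/2$ are independent up to a negligible error, because $\tau\Delta t/\ln N\to\infty$. The same holds for groups of vectors $Y_i$ whose indices are separated by gaps of at least $W$. We treat such groups as independent.
\item[(F2)] For $q\le\tau/D$, the vectors $Y_i,Y_{i+D},\dots,Y_{i+(q-1)D}$ are within $M^{-20}$, in total variation, of independent uniform points of $Q$. Indeed, they involve at most $M^4$ samples, any two of which are at least $D$ steps apart.
\item[(F3)] The density $\rho$ of $Y_i$ on $Q$, and the density of $(Y_i,Y_{i+D})$ on $Q^2$, are uniformly $1+o(1)$.
\end{itemize}
For (F3), note that the law of $(z_i,z_{i+D})$ is within $O(M^{-37})$ of uniform. Its density is constant on squares of area $M^{-6}$, and so equals $1+O(M^{-31})$. The $M$ pairs that make up $(Y_i,Y_{i+D})$ are independent up to a negligible error. Their joint density is constant on cells of volume $M^{-6M}\ge N^{-7}$, so the error in the density is negligible too.

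\begin{lemma}\label{lag}
(a) For fixed $s$, $|Y_{i+s}-Y_i|/\epsilon\to s/(m+\frac12)$ in probability.

(b) For all $1\le s\le W$, $\ \Prob\big(|Y_{i+s}-Y_i|<c\,\epsilon\min(s,M)\big)\le e^{-cM}$.
\end{lemma}

\begin{proof}
Write $d_a=z_{i+a\tau+s}-z_{i+a\tau}$ for $0\le a<M$. If $s\le\tau/2$, these differences are independent by (F1). For fixed $s$, the variables $(d_a/\Delta t)^2$ are bounded and their mean tends to $\sigma^2s^2$. The law of large numbers gives (a).

By (\ref{move}), each $|d_a|$ is at least $c\min(s\Delta t,1)$ with probability at least $c$. The quantity $\sqrt M\min(s\Delta t,1)$ is of order $\epsilon\min(s,M)$, so Hoeffding's inequality gives (b) for $s\le\tau/2$.

If $s>\tau/2$, at most one integer $j$ satisfies $|s-j\tau|<\tau/2$, and such a $j$ is positive. Keep at least $M/2$ values of $a$, no two of which differ by $j$. All the samples involved are then at least $\tau/2$ apart. The retained $d_a$ are thus differences of independent uniform variables, and the same argument applies.
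\end{proof}

\paragraph{Degree and clustering}

Links with lag $|i-j|\le m$ contribute at most $2m$ to $\kk$. By Lemma~\ref{lag}, links with lags strictly between $m$ and $W$ contribute $o(1)$ in expectation. Here we use (a) for lags up to a large constant and (b) for the others.

Let $Z$ count the ordered pairs with $|i-j|\ge W$ and $|Y_i-Y_j|\le R$. By (F1) and (F3), each pair is counted with probability at most $(e+o(1))k_0/N$. To bound the variance of $Z$, consider two such pairs.
\begin{itemize}
\item If all four indices are at least $W$ apart, the covariance is negligible.
\item There are $O(N^3W)$ other cases in which some index is at least $W$ from the remaining three. Each contributes $O(N^{-2})$.
\item The remaining $O(N^2W^2)$ cases contribute $O(N^{-1})$ each.
\end{itemize}
Hence $\operatorname{Var}Z=O(NW^2)$, and whp $Z\le(e+o(1))k_0N$. This proves (i).

By Lemma~\ref{lag}(a), whp all but $o(N)$ nodes $i$ have the following property: any two of $i-m,\dots,i+m$ at lag at most $m$ are linked. Such a node has at least $3m(m-1)/2$ links among its neighbours, at this threshold and at every larger one. So $c_i\ge3m(m-1)/k_i^2$, and Jensen's inequality over these nodes gives (ii).

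Finally, (A2) and $m\ge\Lambda/\sigma$ give
\[
|X_{i+1}-X_i|\le\frac{m}{m+\frac12}\,\epsilon+2M^{-5/2}<\epsilon .
\]
Consecutive nodes are therefore always linked, and the RN is connected. Raising the threshold cannot lengthen a shortest path, so it remains to bound $L$ at $\epsilon_N$.

\paragraph{Growth of neighbourhoods}

Take an interval of about $N/4$ node indices. It contains at least $N/(9W)$ \emph{blocks} of $W$ consecutive nodes, separated by gaps of length $W$. Keep a Poisson number of these blocks, with mean $\lambda=N/(10W)$. Up to an event of probability $o(1)$, the retained blocks $\omega=(\omega_1,\dots,\omega_W)\in Q^W$ form a Poisson process $\Pi$. Its intensity $\nu$ is $\lambda$ times the law of $(Y_1,\dots,Y_W)$. We call the points of these blocks the \emph{reservoir}.

Put $g=2^{20}$, and let $n$ be the least integer with $g^{n-1}\ge4N^{2/5}$. Thus $n$ is of order $\ln N$. A \emph{crown} of a reservoir point $p$ is a set of at least $N^{2/5}$ reservoir points such that
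\begin{itemize}
\item any two of them are more than $r$ apart, and
\item each can be reached from $p$, through the reservoir, in at most $n$ steps of length at most $r$.
\end{itemize}
We call $p$ \emph{rich} if it has a crown. Let $\Gamma$ be the set of points of $Q$ within distance $r$ of a rich point.

\begin{lemma}\label{grow}
Whp, $\vol\Gamma\ge1/8$, and there are at least $\sqrt N/2$ rich points with crowns such that points of different crowns are more than $r$ apart.
\end{lemma}

\begin{proof}
Let $B(y)$ be the ball of radius $r$ about $y$. Its volume $V$ lies between $k_0/(3N)$ and $k_0/N$. Let $\xi$ be uniform in $B(0)$, and let $S_h$ be the sum of $h$ independent copies of $\xi$, with density $f_h$.

Bobkov and Chistyakov \cite{bc} proved that, for independent vectors in $\mathbb R^M$ with bounded densities $p_j$, the density $p$ of their sum satisfies $\|p\|_\infty^{-2/M}\ge e^{-1}\sum_j\|p_j\|_\infty^{-2/M}$. Hence
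\begin{equation}
V\|f_h\|_\infty\le(e/h)^{M/2}.\label{anti}
\end{equation}

\emph{Step 1: the boundary of the cube.} For $G\subset Q$, put $\theta_G(y)=\Prob(y+\xi\in G)$ and $\mathcal E(G)=\int_G\theta_G$. Since $(2\pi e)^{-1/2}<1/4$, we have
\[
\mathcal E(Q)\ge1-\sum_a\E|\xi_a|\ge1-r\sqrt M\ge3/4 .
\]
We now remove points of low degree, as one does in a finite graph. Let $G_0=Q$ and $G_{t+1}=\{y\in G_t:\theta_{G_t}(y)\ge1/4\}$. Each step lowers $\mathcal E$ by at most half the volume removed. So $G=\bigcap_tG_t$ satisfies $\mathcal E(G)\ge1/4$, and $\theta:=\theta_G\ge1/4$ on $G$.

Consider the walk that moves from $y\in G$ to a uniform point of $B(y)\cap G$. Its transition density is at most $4$ times that of the step $\xi$. It is reversible for the probability measure $\pi(dy)=1_G(y)\theta(y)\,dy/\mathcal E(G)$, whose density is at most $4$.

\emph{Step 2: a branching walk.} Take $J=\lceil\sqrt N\rceil$ roots, independent with law $\pi$ and independent of $\Pi$. They form generation $0$. Each individual $v$ in a generation below $n$, at position $y_v$, has a Poisson number of children with mean $g$. Their positions are independent steps of the above walk from $y_v$.

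We construct this forest from $\Pi$ as far as possible. The children of $v$ will be a Poisson process of pairs $(\omega,i)$ with intensity $\chi(y_v,\omega_i)\,\nu(d\omega)$, where
\[
\chi(y,z)=\frac{g\,1_{B(y)\cap G}(z)}{\theta(y)V\lambda W\rho(z)}\le\frac{240\,g}{k_0}<1 .
\]
The child $(\omega,i)$ is placed at $\omega_i$. The total intensity of reservoir points is $\lambda W\rho$, so this gives the required offspring law.

Treat the individuals one at a time, generation by generation. Let $A_v$ be the set of blocks that have exactly one point in $B(y_v)$, and no point in $B(y_w)$ for any $w$ treated before $v$. These sets are disjoint, and $A_v$ is determined by what has been revealed before $v$ is treated. Given that information, $\Pi\cap A_v$ is therefore Poisson with intensity $\nu|_{A_v}$. We obtain the children with $\omega\in A_v$ by thinning $\Pi\cap A_v$ with the probabilities $\chi$, and call them \emph{real}. We generate the other children from extra randomness, and call them \emph{fictitious}. The forest has exactly the prescribed law, and real children are reservoir points.

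\emph{Step 3: collisions are rare.} Define
\begin{align*}
\phi_0(y)&=\sum_{i\ne i'}\nu\{\omega_i,\omega_{i'}\in B(y)\},\\
\phi(y,y')&=\sum_{i,i'}\nu\{\omega_i\in B(y),\ \omega_{i'}\in B(y')\}.
\end{align*}
The conditional mean number of fictitious children of $v$ is at most $\phi_0(y_v)+\sum_w\phi(y_v,y_w)$. The sum runs over all $w\ne v$ in generations up to that of $v$.

Two balls of radius $r$ with centres at distance $d\le2r$ overlap in volume at most $V(1-d^2/4r^2)^{M/2}$. Since $\lambda WV=O(1)$, Lemma~\ref{lag}(b) gives
\begin{equation}
\int\phi_0(y)\,dy\le CWe^{-cM}.\label{c0}
\end{equation}
Integrating over the centres and using (\ref{anti}), we also find
\begin{align}
\int\E\,\phi(y,y+S_h)\,dy&=V^2\sum_{i,i'}\int f_{h+2}(\omega_{i'}-\omega_i)\,\nu(d\omega)
\le CW\Big(\frac e{h+2}\Big)^{M/2},\label{c1}\\
\iint\phi(y,y')\,dy\,dy'&=\lambda W^2V^2\le CW/N .\label{c2}
\end{align}
The last two bounds hold whatever the dependence within a block.

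Let $v$ be in generation $t$, and let $w$ be in the same tree. Suppose their last common ancestor is $d\ge1$ generations above $v$ and $d'\le d$ generations above $w$, and put $h=d+d'$. The expected number of such pairs is $Jg^{t+d'}\le Jg^tg^{h/2}$. By Step 1, the joint law of their positions is at most $4^{h+1}$ times the measure $dy\,\Prob(y+S_h\in dy')$. By (\ref{c1}), the pairs within trees contribute at most $CJg^tW\Theta$, where
\[
\Theta=\sum_{h=1}^{2n}h\,(4\sqrt g)^h\Big(\frac e{h+2}\Big)^{M/2}.
\]
Apart from the factor $h$, the summand is log-convex in $h$, so it is largest at an endpoint. At $h=1$ it is $O((e/3)^{M/2})$. At $h=2n$ we use $16g=g^{6/5}$ and $2n\ge eM$ to bound it by
\[
g^{6n/5}M^{-M/2}\le CN^{12/25}N^{-1/2}.
\]
Hence $\Theta\le e^{-cM}$.

Individuals in different trees have independent positions with density at most $4$. By (\ref{c2}), these pairs contribute at most $CJg^tW\cdot Jg^n/N$, and $Jg^n/N=O(N^{-1/10})$. Together with (\ref{c0}), this shows that generation $t$ has at most $Jg^te^{-cM}$ fictitious children in expectation.

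Call an individual of generation $n$ \emph{spoiled} if it or one of its ancestors is fictitious, or if another individual of generation $n$ lies within distance $r$ of it. The expected number of the first kind is at most $nJg^ne^{-cM}$. For the second kind we count pairs as above, with $d=d'$, and use
\[
\Prob(|S_{2d}|\le r)=Vf_{2d+1}(0)\le\Big(\frac e{2d+1}\Big)^{M/2}.
\]
Their expected number is at most $CJg^n(\Theta+Jg^nV)$. So whp only $o(Jg^n)$ individuals are spoiled.

\emph{Step 4: conclusion.} For a child of a root, the number of descendants in generation $n$ has mean $g^{n-1}$ and variance at most $g^{2(n-1)}/(g-1)$. Each root therefore has, independently and with probability above $0.9$, a child with at least $g^{n-1}/2$ such descendants. Whp only $o(J)$ trees contain more than $g^{n-1}/4$ spoiled individuals. So whp at least $3J/4$ roots have a child with at least $g^{n-1}/4\ge N^{2/5}$ unspoiled descendants.

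These children are rich, and their unspoiled descendants are crowns with the required separation. The corresponding roots lie in $\Gamma$. The set $\Gamma$ depends only on $\Pi$, and the roots are independent of $\Pi$. By the law of large numbers, whp $\pi(\Gamma)\ge1/2$, and hence $\vol\Gamma\ge1/8$.
\end{proof}

\paragraph{Path length}

Build one reservoir from the indices in $[1,N/4]$ and another from those in $[3N/4,N]$. Condition on both, assuming the conclusions of Lemma~\ref{grow}, and write $\Gamma_1,\Gamma_2$ for the two sets it provides. By (\ref{link}), a step of length at most $r$ between nodes is a link.

We first connect the rich points to each other. The \emph{shadow} of a crown is the part of $Q$ within distance $r/2$ of it. The balls of radius $r/2$ about the points of a crown are disjoint, and each has at least a fraction $2^{-M}$ of its volume in $Q$. So a shadow has volume at least
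\[
v_0=N^{2/5}4^{-M}V=N^{-3/5-o(1)}.
\]
A node whose vector $Y_i$ lies in the shadow is within $n+1$ links of the corresponding rich point. Fix one shadow $T_p$ for each rich point $p$ of either reservoir. Fix also at least $\sqrt N/2$ disjoint shadows $T_1,T_2,\dots$ from the first reservoir, as Lemma~\ref{grow} allows.

Consider the pairs $(Y_i,Y_{i+D})$ with indices in $[3N/8,5N/8]$ and with the values of $i$ spaced $2W$ apart. They are independent of each other and of the reservoirs. The two nodes of each pair are within $D$ links of each other. Up to an event of probability $o(1)$, we can extract two independent Poisson families of such pairs, each of mean size $\lambda/2$.

For a given $p$ and a given family, the events that some pair falls in $T_p\times T_j$ are independent for different $j$. By (F3), each has probability at least
\[
1-\exp(-\lambda v_0^2/4)=N^{-1/5-o(1)}.
\]
Given $p$ and $p'$, the probability that no $T_j$ is joined both to $T_p$ by the first family and to $T_{p'}$ by the second is thus at most
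\[
\big(1-N^{-2/5-o(1)}\big)^{\sqrt N/2}\le\exp\big(-N^{1/10-o(1)}\big).
\]
A union bound shows that whp any two rich points are within $4(n+1)+2D$ links of each other.

It remains to reach a rich point from an ordinary node. For $i>N/2$ put $\Gamma=\Gamma_1$, and for $i\le N/2$ put $\Gamma=\Gamma_2$. Let $W'=W\tau$. For $i\le N-W'$, let $t_i$ be the least $t$ with $0\le t<W'$ and $Y_{i+t}\in\Gamma$, and put $t_i=W'$ if there is none. The vectors involved are independent of the set $\Gamma$ being used. If $t_i<W'$, node $i$ is within $t_i+1$ links of a rich point.

The vectors $Y_i,Y_{i+W},\dots,Y_{i+(\tau-1)W}$ are independent, and each lies in $\Gamma$ with probability at least $1/10$. Since $0.9^\tau$ is negligible, whp $t_i<W'$ for every $i$. For $q\le q_0=\lfloor\tau/D\rfloor$, (F2) gives $\Prob(t_i\ge qD)\le(7/8)^q+M^{-20}$. As $q_0$ is of order $\ln N$ and $W'\le M^6$, we obtain
\[
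\E\,t_i\le8D+\tau M^{-20}+W'\big((7/8)^{q_0}+M^{-20}\big)=8D+o(1).
\]
Within each half of the series, $t_i$ and $t_j$ are independent when $|i-j|\ge2W'$. The average of the $t_i$ therefore has variance $O(W'^3/N)=o(1)$. The last $W'$ nodes are within $2W'$ links of a rich point and contribute $o(1)$ to the average. So whp the mean distance from a node to the nearest rich point is at most $9D$. Consequently
\[
L\le18D+4(n+1)+2D=O(\ln N).
\]
This proves (iii) and completes the proof of Theorem~\ref{main}.\qed

\paragraph{Chaotic attractors}

We finally show that deterministic chaos produces admissible signals. Recall that a flow $\varphi_t$ is exponentially mixing for an invariant measure $\mu$ if
\[
\Big|\int f\cdot(f'\circ\varphi_t)\,d\mu-\int f\,d\mu\int f'\,d\mu\Big|\le Ce^{-\gamma't}\|f\|_{C^1}\|f'\|_{C^1}
\]
for some $C,\gamma'>0$ and all $t\ge0$. By smoothing, the same then holds for H\"older functions, with a smaller exponent.

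\begin{proposition}\label{hyp}
Let $\varphi_t$ be a $C^2$ flow with a transitive hyperbolic attractor, which may be the whole manifold. Suppose the flow is exponentially mixing for the Sinai--Ruelle--Bowen measure $\mu$ of the attractor. Let $U$ be a Lipschitz function whose law under $\mu$ is uniform on $[0,1]$. If $x$ has law $\mu$, then $u(t)=U(\varphi_tx)$ is admissible.
\end{proposition}

\begin{proof}
Only (A3) needs proof. We may take $I\subset(-\infty,0]$, $J\subset[T,\infty)$ and $|f|\le1$. Put
\[
\Phi(x,y)=f\big((U(\varphi_tx))_{t\in I},\ (U(\varphi_{t-T}y))_{t\in J}\big).
\]
We must compare the diagonal integral $\int\Phi(x,\varphi_Tx)\,d\mu(x)$ with the product integral $\iint\Phi\,d\mu\,d\mu$. The function $\Phi$ is Lipschitz in $x$ along local weak unstable leaves, and in $y$ along local weak stable leaves. The constants do not depend on $I$, $J$, $T$ or $f$. We gain regularity in the remaining directions by the standard device of averaging along leaves (compare \cite{liverani}).

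We use the local product structure of $\mu$ \cite{haydn,climenhaga}. The attractor is covered by finitely many relatively open boxes with bi-H\"older coordinates $(a,b)$. The sets $b=\mathrm{const}$ lie in local strong stable leaves, and the sets $a=\mathrm{const}$ lie in local weak unstable leaves. In each box $d\mu=\kappa(a,b)\,\alpha(da)\beta(db)$, where $\kappa$ and $1/\kappa$ are H\"older. There is a second such cover with the words stable and unstable interchanged.

Take a H\"older partition of unity subordinate to the first cover. For a member $\chi$, choose a compactly supported H\"older function $\zeta(a)\ge0$ in its box with $\int\zeta\,d\alpha=1$. Define
\[
\Phi_\chi\big((a',b),y\big)=\frac{\zeta(a')}{\kappa(a',b)}\int\Phi\big((a,b),y\big)\,\chi(a,b)\,\kappa(a,b)\,\alpha(da)
\]
in the box, and $\Phi_\chi=0$ outside it. The sum $\Phi_1=\sum_\chi\Phi_\chi$ is uniformly H\"older in $x$, and is still Lipschitz in $y$ along weak stable leaves. Its product integral equals that of $\Phi$. Its diagonal integral differs from that of $\Phi$ by $O(e^{-cT})$, because $\varphi_T(a,b)$ and $\varphi_T(a',b)$ are $O(e^{-cT})$ apart on a stable leaf.

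Now apply the same operation to the variable $y$, using the second cover and writing the diagonal integral as $\int\Phi_1(\varphi_{-T}y,y)\,d\mu(y)$. This gives a function $\Phi_2$ that is uniformly H\"older in both variables, with some exponent $\eta>0$. The product integral is again unchanged, and the diagonal integral changes by $O(e^{-cT})$.

Let $d$ be the dimension of the phase space. Take a partition of unity $\chi_l$ at scale $\delta$, with $O(\delta^{-d})$ members of Lipschitz constant $O(1/\delta)$, and points $x_l$ in their supports. Then
\[
\Phi_2(x,y)=\sum_l\chi_l(x)\Phi_2(x_l,y)+O(\delta^\eta).
\]
Applying exponential mixing to each term, the two integrals of $\Phi_2$ differ by $O(\delta^\eta+\delta^{-d-1}e^{-cT})$. The choice $\delta=e^{-cT/(d+2)}$ proves (A3).
\end{proof}

If a Lipschitz observable has a bounded probability density, its uniform deviate $U$ is Lipschitz. Two examples follow, one conservative and one dissipative.

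The geodesic flow of a smooth compact manifold of negative curvature is exponentially mixing for the Liouville measure \cite{liverani}. Any Morse function on its phase space has a bounded density. Indeed, the phase space has dimension at least three, so at each critical point the Morse normal form contains two squares of the same sign. Integrating over those two variables first gives a bounded density. Theorem~\ref{main} thus applies to every Morse observable of such a flow.

For a strange attractor, take the solenoid map $(x,w)\mapsto(2x\bmod1,\ w/4+e^{2\pi ix}/2)$, with $w$ in the unit disc, and suspend it with return time $\mathcal R(x)=2+\cos2\pi x$. By \cite[Theorem~2.7]{agy}, this flow is exponentially mixing provided that $\mathcal R$ is not cohomologous to a function constant on each half of $(0,1)$. If it were, its sum over the periodic orbit $\{\frac15,\frac25,\frac45,\frac35\}$ would be twice its sum over $\{\frac13,\frac23\}$. These sums are $7$ and $3$, so the condition holds. Let $s$ be the time since the last return. The oscillating observable $\cos(2\pi s/\mathcal R(x))$ has the Lipschitz uniform deviate $|1-2s/\mathcal R(x)|$, so Theorem~\ref{main} applies to it.

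\section{Conclusion}

We have determined the least embedding dimension in which a recurrence network can be a small world. In any fixed dimension, the CPL at bounded mean degree grows at least as a power of $N$, whatever the threshold. The intermediate SW phase proposed in \cite{jacob} therefore does not survive as $N$ increases. The absence of long links is nevertheless no absolute obstacle. At $M=(1+o(1))\ln N/\ln\ln N$, every admissible signal gives an RN with bounded mean degree, high CC and $L=O(\ln N)$. By (\ref{need}), the leading constant in this dimension cannot be lowered for any time series.

The positive result has a definite scope. It is asymptotic, and $k_0$ has not been optimised. It uses a long delay and a time step that decreases like $\ln\ln N/\ln N$, and it keeps the links between consecutive samples. At $\epsilon_N$, our bounds place $L$ between constant multiples of $\ln N/\ln\ln N$ and $\ln N$, and we have not closed this gap. Theorem~\ref{low} applies to the Lorenz and R\"ossler systems, but we have not verified the hypotheses of Theorem~\ref{main} for them.

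\end{document}
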